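\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\Xcon}{X_{\mathsf{con}}}
\newcommand{\Xt}{\widetilde{X}_{N}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sfq}{\mathsf{q}}
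\newcommand{\sfQ}{\mathsf{Q}}
\newcommand{\sfy}{\mathsf{y}}

\title{A short construction of the banana nano-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The banana nano-manifolds of Bryan and Pietromonaco are four
Calabi-Yau threefolds with $(h^{1,1},h^{2,1})=(4,0)$. Each is obtained
from a fiber product of two elliptic surfaces by blowing up the graph
of an isogeny and taking a free quotient.

We give a short proof of their existence theorem. In Tate coordinates
the graph has a binomial equation, which makes it linearly equivalent
to a coordinate plane near each conifold point. This shows at once that
the blowup is smooth and that the group acts on it. It also yields the
intersection numbers which enter the Donaldson-Thomas partition
function. We use no fans, no degeneration of the graph, and no
deformation theory.
\end{abstract}

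\maketitle

\section{Introduction: the existence and the curve classes of banana
nano-manifolds.}

We work over $\CC$, and we call a non-singular projective threefold a
\emph{CY3} if its canonical bundle is trivial and its first Betti number
is zero. Our subject is the four rigid CY3s found by Bryan and
Pietromonaco \cite{BP}.\footnote{Statement numbers in \cite{Bryan} and
\cite{BP} refer to the arXiv versions.}

\subsection{Geography}
Few CY3s with $h^{1,1}+h^{2,1}\leq 6$ are known; they are called
\emph{nano-manifolds} in \cite{BP}. We reprove the main theorem of that
paper.

\begin{theorem}[{\cite[Theorem~1]{BP}}]\label{thm: main}
For each $N\in\{5,6,8,9\}$ there is a CY3 $\Xt$ with
\[
h^{1,1}(\Xt)=4,\qquad h^{2,1}(\Xt)=0,\qquad |\pi_{1}(\Xt)|=N.
\]
It is fibered over $\PP^{1}$ with exactly four singular fibers, and the
generic fiber $\wt{A}$ is an Abelian surface of Picard number three. If
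$\wt{F}$ is the class of a fiber, the sequence
\begin{equation}\label{eqn: Pic}
0\to \ZZ\wt{F}\to \Pic(\Xt)\to \Pic(\wt{A})\to 0
\end{equation}
is exact, and $\Pic(\Xt)_{\QQ}$ has a basis consisting of $\wt{F}$ and
three divisors which restrict to a basis of
$\NS(\wt{A})_{\QQ}$.\footnote{The spanning statement in \cite{BP} is
meant rationally, since $\Pic(\Xt)$ has rank four and non-zero torsion.}
\end{theorem}

We prove this for the same threefolds as in \cite{BP}: $\Xt$ is a free
quotient of the blowup of a fiber product $\Xcon=S\times_{\PP^{1}}S'$
along the graph $\Gamma$ of an isogeny (Theorem~\ref{thm: construction},
which contains \cite[Theorem~9]{BP}).

The hard step is to show that the blowup is a small resolution. In
\cite[\S~3]{BP} this is done by degenerating a local model of $\Gamma$
to a non-reduced toric divisor, computing with fans, and carrying the
answer back through a family of blowups. We replace all of that by one
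identity. At each conifold point $xy=uv$, the ideal of $\Gamma$ is
\begin{equation}\label{eqn: key}
I_{\Gamma}=\frac{uy^{j}-x^{l-j}}{x}\cdot (x,v)
\end{equation}
for some integers $0\leq j<l$. So blowing up $\Gamma$ is the same as
blowing up the plane $x=v=0$. Translations only rescale the coordinates,
so they lift to the blowup, although they need not preserve $\Gamma$.

We also reverse the computation of the Hodge numbers. In \cite{BP},
rigidity comes from the deformation theory of conifold resolutions and
of fiber products. Here we count divisors, and rigidity follows from the
Euler characteristic. Three points left to the reader in \cite{BP} are
proved along the way: the choice of a freely acting subgroup, the lift
of its action, and the simple connectivity of the blowup.

\begin{remark}
Small resolutions of fiber products of rational elliptic surfaces go
back to Schoen \cite{Schoen}, as does the Shioda-Tate style count of
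their divisors. The periodic charts we use appear in Kanazawa-Lau
\cite[\S~5.1]{KL}. The closest precedent for \eqref{eqn: key} is the
case $l=1$, where $\Gamma$ is locally the diagonal: Pietromonaco
\cite[Lemma~3.2]{Pietromonaco} uses Tate coordinates to identify the
blowup of the diagonal with that of a plane. The two generators
$uy^{j}-x^{l-j}$ and $y^{j+1}-vx^{l-j-1}$ of the ideal \eqref{eqn: key}
are the familiar equations of $\ZZ_{l}$-clusters from the McKay
correspondence of Ito-Nakamura \cite{IN}; see also \cite{Reid}.
\end{remark}

\subsection{Enumerative Geometry}
Identity \eqref{eqn: key} also shortens the geometric part of the
Donaldson-Thomas (DT) computation in \cite{BP}. In
Section~\ref{sec: divisors} we define divisors
$\wt{\Delta},\wt{S}',\wt{S}$ which, with $\wt{F}$, form a basis of
$\Pic(\Xt)_{\QQ}$, and whose intersection form on a smooth fiber is
\begin{equation}\label{eqn: form}
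\begin{pmatrix}-2N^{2}&0&0\\0&0&N\\0&N&0\end{pmatrix}.
\end{equation}
Let $\mathsf{DT}_{n,\beta}$ be the Euler characteristic, weighted by the
Behrend function, of the Hilbert scheme of curves $C\subset\Xt$ with
$[C]=\beta$ and $\chi(\OO_{C})=n$. Define $Z_{\Xt}$ and the integers
$c(a,m)$ by
\[
Z_{\Xt}=\sum_{n,\ \beta\cdot\wt{F}=0}\mathsf{DT}_{n,\beta}\,(-\sfp)^{n}\,
\sfy^{\beta\cdot\wt{\Delta}}\sfq^{\beta\cdot\wt{S}'}\sfQ^{\beta\cdot\wt{S}},
\qquad
\sum_{a,m}c(a,m)\,\sfq^{a}\sfp^{m}=
\frac{\sum_{m\in\ZZ}\sfq^{m^{2}}(-\sfp)^{m}}
{\bigl(\sum_{m\in\ZZ+\frac12}\sfq^{2m^{2}}(-\sfp)^{m}\bigr)^{2}},
\]
where the quotient is expanded in $\ZZ((\sfp))((\sfq))$.

\begin{corollary}[{\cite[Theorem~2]{BP}}]\label{cor: DT}
Granting Bryan's formula \eqref{eqn: Bryan} for banana manifolds, we have
\[
Z_{\Xt}=\prod_{k\in\Theta_{N}}\ \prod_{m,r,s,n}
\left(1-\sfp^{m}\sfq^{Nr/k}\sfQ^{ks}\sfy^{Nn}\right)^{-c(4rs-n^{2},m)}.
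\]
Here $\Theta_{N}$ is listed in Section~\ref{sec: construction}, and the
integers $m,r,s,n$ satisfy $r,s,r+s+n\geq 0$, with $m>0$ when $r=s=n=0$.
\end{corollary}

Bryan's formula is an outside input here, just as it is in \cite{BP}. It
plays no role in Theorem~\ref{thm: main}. We do not treat the arithmetic
results of \cite{BP}.

\subsection{Plan of the paper.}
Section~\ref{sec: construction} proves Theorem~\ref{thm: main}, apart
from the local identity \eqref{eqn: key}, which is established in
Section~\ref{sec: local}. Sections~\ref{sec: divisors} and~\ref{sec: DT}
are needed only for Corollary~\ref{cor: DT}.

\section{The Construction of $\Xt$ in Tate Coordinates}\label{sec: construction}

By \cite{Beauville,MP}, for each row of the following table there is a
rational elliptic surface $S\to\PP^{1}$ whose singular fibers have types
$I_{k}$, $k\in\Theta_{N}$, and whose Mordell-Weil group is the group $G$
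of order $N$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\setlength{\tabcolsep}{1em}
\begin{tabular}{lll}
$N$&$\Theta_{N}$&$G$\\ \hline
$5$&$(5,5,1,1)$&$\ZZ_{5}$\\
$6$&$(6,3,2,1)$&$\ZZ_{6}$\\
$8$&$(4,4,2,2)$&$\ZZ_{4}\times\ZZ_{2}$\\
$9$&$(3,3,3,3)$&$\ZZ_{3}\times\ZZ_{3}$
\end{tabular}
\end{center}
We always write $l=N/k$. In each row the four values of $l$ add up to
$12$, and $G$ has exponent $\lcm(k,l)$ for every $k$.

Let $E$ be the generic fiber of $S$, let $\phi:E\to E'=E/G$ be the
quotient isogeny, and let $S'\to\PP^{1}$ be the relatively minimal
elliptic surface with generic fiber $E'$. Its fibers are smooth wherever
those of $S$ are. The kernel $G'$ of the dual isogeny is the Cartier dual
$\Hom(G,\mu_{N})$ \cite[\S~15]{Mumford}. As we are over $\CC$, it is a
group of sections of $S'$, abstractly isomorphic to $G$.

\subsection{The elliptic surfaces}
Let $D$ be a small disc with coordinate $t$. The \emph{Tate chain}
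$T\to D$ is the smooth surface which equals $\CC^{*}\times(D-0)$, with
coordinates $(z,t)$, over $t\neq0$, and which is glued from the charts
\[
U_{i}=\{(x,y)\in\CC^{2}: t=xy\in D\},\qquad
x=z/t^{i},\quad y=t^{i+1}/z,\qquad i\in\ZZ.
\]
Its central fiber is an infinite chain of $\PP^{1}$s, whose $i$th node is
the origin of $U_{i}$. For $\alpha\in\CC^{*}$, multiplication of $z$ by
$\alpha t^{n}$ extends to the automorphism of $T$ given by
\begin{equation}\label{eqn: translation}
U_{i}\to U_{i+n},\qquad (x,y)\mapsto(\alpha x,\alpha^{-1}y).
\end{equation}

We need two classical facts about a relatively minimal elliptic
fibration with a zero section $O$; see \cite{Kodaira},
\cite[Ch.~V]{BHPV}, and \cite{SS}.
\begin{enumerate}
\item[(a)] Over $\PP^{1}$, the surface is rational if and only if
$O^{2}=-1$. In that case its Euler characteristic is $12$ and a fiber is
anticanonical.
\item[(b)] Over $D$, the fibration is determined by its restriction to
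$D-0$. The central fiber has type $I_{k}$, $k\geq1$, if and only if the
fibration is $T/t^{k\ZZ}$ for a suitable coordinate $t$. The group law is
then multiplication in $z$, and $T\to T/t^{k\ZZ}$ is an unramified cover.
\end{enumerate}

\begin{lemma}\label{lem: Tate}
The surface $S'$ is rational. Near an $I_{k}$ fiber of $S$, the
coordinate $t$ can be chosen so that
\[
S=T/t^{k\ZZ},\qquad S'=T/t^{l\ZZ},\qquad \phi(z)=z^{l},\qquad
G=\mu_{l}\times t^{\ZZ}/t^{k\ZZ},\qquad
G'=\mu_{k}\times t^{\ZZ}/t^{l\ZZ}.
\]
\end{lemma}

\begin{proof}
The torsion sections of $T/t^{k\ZZ}$ are the $\zeta t^{n}$ with $\zeta$ a
root of unity and $n\in\ZZ$. So $G$ is generated by its subgroup
$\mu_{m}$ of constants and one element $\zeta t^{r}$ with $r\mid k$.
Since $N=mk/r$, we have $m=lr$. The quotient by $G$ is the map
\[
\CC^{*}/t^{k\ZZ}\to\CC^{*}/(\zeta^{m}t^{lr^{2}})^{\ZZ},\qquad
z\mapsto z^{m}.
\]
By (b), the fiber of $S'$ has type $I_{lr^{2}}$. We also see that $\phi$
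is a local isomorphism along the whole zero section, so the zero
sections of $S$ and $S'$ have the same normal bundle. By (a), $S'$ is
rational and
\[
\sum lr^{2}=e(S')=12=\sum l,
\]
where the sums run over the four singular fibers. Hence $r=1$ and $m=l$
at each of them.

The exponent of $G$ is $\lcm(k,l)$, so
$\zeta\in\mu_{\lcm(k,l)}=\mu_{k}\mu_{l}$. Changing the generator
$\zeta t$ by an element of $\mu_{l}$, we may assume $\zeta^{k}=1$, and we
then rename $\zeta t$ as $t$. Finally, the dual isogeny is
$w\mapsto w^{k}$, which has the stated kernel.
\end{proof}

\subsection{The threefolds}
Let $\Xcon=S\times_{\PP^{1}}S'$. Its singular fibers are the four
surfaces $I_{k}\times I_{l}$. Near such a fiber it is covered by the
\'etale charts
\begin{equation}\label{eqn: charts}
U_{ij}=U_{i}\times_{D}U_{j}=\{xy=uv=t\},\qquad z=xt^{i},\quad w=ut^{j},
\end{equation}
where $z$ and $w$ are the Tate coordinates of $S$ and $S'$. The
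singularities of $\Xcon$ are the images of the origins of these charts,
so there are $N$ conifold points in each singular fiber. The group
$G\times G'$ acts on $\Xcon$ by translation.

\begin{lemma}\label{lem: free}
There is an isomorphism $\psi:G\to G'$ whose graph
$H\subset G\times G'$ acts freely on $\Xcon$. Any such $H$ acts simply
transitively on the components, and on the conifold points, of each
singular fiber.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem: Tate} and \eqref{eqn: translation}, a non-trivial
element of $G$ or $G'$ can fix only nodes of fibers. So a non-trivial
element of $H$ can fix only conifold points. The conifold points and the
components of $I_{k}\times I_{l}$ are each indexed by
$\ZZ_{k}\times\ZZ_{l}$, and $G\times G'$ shifts the indices with kernel
$\mu_{l}\times\mu_{k}$. Thus $H$ acts freely exactly when
\[
\psi(\mu_{l})\cap\mu_{k}=\{1\}\quad\text{at each singular fiber,}
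\]
and then $H$ maps isomorphically onto $\ZZ_{k}\times\ZZ_{l}$.

For $N=5,6$ any $\psi$ will do, as $k$ and $l$ are coprime. For $N=8$ any
$\psi$ will do as well. One of the two subgroups is cyclic of order four,
so its involution is a square in $G'$, while the other is a direct factor
of order two, so its involution is not. For $N=9$ we have $G=E[3]$, so
that $S'=S$ and $G'=G=\FF_{3}^{2}$. The two subgroups $\mu_{l}$ and
$\mu_{k}$ are then the same line, namely the stabilizer of the nodes. We
take $\psi=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$,
which has no eigenvector over $\FF_{3}$.
\end{proof}

Fix such an $H$, and let $\Gamma\subset\Xcon$ be the closure of the graph
of $\phi$.\footnote{These are the objects of \cite[\S~2]{BP}, where $H$
is called the diagonal and $S'$ is defined as the minimal resolution of
$S/G$. Indeed, $S\to S/G$ is \'etale in codimension one and, by
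\eqref{eqn: translation}, $S/G$ has only $A_{l-1}$ singularities. Its
minimal resolution is therefore crepant, hence relatively minimal.}

\begin{theorem}\label{thm: construction}
The blowup $X_{N}=\Bl_{\Gamma}(\Xcon)$ is a simply connected CY3 with
$(h^{1,1},h^{2,1})=(4N,0)$. The group $H$ acts freely on it, and
$\Xt=X_{N}/H$ has all the properties listed in Theorem~\ref{thm: main}.
\end{theorem}

\begin{proof}
Proposition~\ref{prop: local} in the next section shows that
$X_{N}\to\Xcon$ is a resolution which replaces each conifold point by a
$\PP^{1}$, and that the action of $G\times G'$ lifts. Being a blowup,
$X_{N}$ is projective. The hypersurface $\Xcon\subset S\times S'$ is the
preimage of the diagonal of $\PP^{1}\times\PP^{1}$, so it is
anticanonical by (a). By adjunction, and because the resolution is small,
$K_{X_{N}}$ is trivial. The zero sections avoid the nodes, so we may
regard $S=S\times_{\PP^{1}}O$ and $S'=O\times_{\PP^{1}}S'$ as divisors in
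$X_{N}$. We keep the name $\Gamma$ for its proper transform.

\emph{The fundamental group.} The complement of the singular fibers is a
fiber bundle with a section and with fiber $E_{b}\times E'_{b}$. Its
fundamental group surjects onto $\pi_{1}(X_{N})$ and is generated by
loops in $E_{b}\times0$, in $0\times E'_{b}$, and in the zero section.
Each of these loops lies in one of the rational surfaces $S$ and $S'$,
and is contractible there. So $X_{N}$ is simply connected.

\emph{The Hodge numbers.} We now have $H^{1}(\OO)=0$, and
$H^{2}(\OO)=0$ by Serre duality, so $h^{1,1}(X_{N})$ is the rank of
$\Pic(X_{N})$. Restriction to the generic fiber $A=E\times E'$ maps this
group onto
\[
\Pic(A)=\Pic(E)\oplus\Pic(E')\oplus\Hom(E,E').
\]
The first two summands have rank one because the Mordell-Weil groups are
finite. The third has rank one, even over the algebraic closure, because
$E$ and $E'$ are isogenous and have non-constant $j$-invariant. So
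$\Pic(A)$ has rank three, $A$ has Picard number three, and $S,S',\Gamma$
restrict to a basis of $\NS(A)_{\QQ}$. The kernel of the restriction is
generated by the components of the fibers. Its only relations say that
all fibers are equivalent, since a rational function with no zeros or
poles on $A$ comes from $\PP^{1}$. Four fibers have $N$ components each,
so
\[
h^{1,1}(X_{N})=3+1+4(N-1)=4N.
\]
Smooth fibers have Euler characteristic zero. Each singular fiber has
Euler characteristic $e(I_{k}\times I_{l})+N=2N$. Therefore
$e(X_{N})=8N$, and $h^{2,1}=h^{1,1}-e/2=0$.

\emph{The quotient.} Since $H$ acts freely on $\Xcon$, it acts freely on
$X_{N}$. So $\Xt$ is smooth and projective, with $\pi_{1}(\Xt)\cong G$,
$e(\Xt)=8$, and $\chi(\OO_{\Xt})=0$. It inherits
$h^{1,0}=h^{2,0}=h^{2,1}=0$ from $X_{N}$. It follows that $h^{3,0}=1$,
and a non-zero $3$-form on $\Xt$ has no zeros because its pullback has
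none.\footnote{This argument is Beauville's; see \cite[\S~1.2]{BD}.}
Thus $\Xt$ is a CY3 and $h^{1,1}(\Xt)=e(\Xt)/2=4$.

The quotient map $\pi:X_{N}\to\Xt$ is \'etale, so $\Xt\to\PP^{1}$ has
reduced fibers, exactly four of which are singular. All fibers are
irreducible by Lemma~\ref{lem: free}, which gives \eqref{eqn: Pic}. The
generic fiber $\wt{A}=A/H$ is isogenous to $A$, so it has Picard number
three, and $\pi_{*}S,\pi_{*}S',\pi_{*}\Gamma$ restrict to a basis of
$\NS(\wt{A})_{\QQ}$. Together with $\wt{F}$ these divisors are
independent, hence a basis of $\Pic(\Xt)_{\QQ}$.
\end{proof}

\section{Local Geometry and the Conifold Resolution}\label{sec: local}

It remains to describe the blowup in the charts \eqref{eqn: charts}.

\begin{proposition}\label{prop: local}
Over every chart $U_{ij}$, the map $X_{N}\to\Xcon$ is the blowup of the
plane $P=\{x=v=0\}$. In particular it is a resolution with one
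exceptional curve $c\cong\PP^{1}$ over each conifold point, and the
action of $G\times G'$ lifts to $X_{N}$. Moreover $\Gamma\cdot c=-1$.
\end{proposition}

\begin{proof}
Away from the origin of $U_{ij}$ both $\Gamma$ and $P$ are Cartier, so we
may work in the neighborhood $|x|,|y|,|u|,|v|<1$. After a deck
transformation we may also assume $0\leq j<l$.

Where $t\neq0$, Lemma~\ref{lem: Tate} says that $\Gamma$ is the locus
$w\in z^{l}t^{l\ZZ}$, that is, $ut^{j}\in x^{l}t^{l\ZZ}$. Now $|x|$ and
$|u|$ lie strictly between $|t|$ and $1$, so $|x^{l}|$ and $|ut^{j}|$ lie
strictly between $|t|^{l}$ and $1$. The condition is therefore just
$ut^{j}=x^{l}$. Dividing by $x^{j}$, we find that on $t\neq0$ the divisor
$\Gamma$ is cut out, with multiplicity one, by
\[
h=uy^{j}-x^{l-j}.
\]
The locus $t=0$ consists of four coordinate planes, and $h$ vanishes
identically only on $P'=\{x=u=0\}$. It vanishes there to order one,
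because
\[
vh=x\,(y^{j+1}-vx^{l-j-1})
\]
and neither $v$ nor the last factor vanishes identically on $P'$. Hence
\[
\Div(h)=\Gamma+P',\qquad \Div(x)=P+P'.
\]
So $\Gamma=P+\Div(h/x)$. Since $U_{ij}$ is normal, this gives
$I_{\Gamma}=(h/x)\,I_{P}$, which is \eqref{eqn: key}. Ideals which differ
by a meromorphic factor have isomorphic Rees algebras, so $\Gamma$ and
$P$ have the same blowup.

The blowup of $P$ is covered by the two smooth charts
\begin{equation}\label{eqn: V}
\begin{aligned}
V_{ij}&:\ (\sigma,y,v),& x&=\sigma v,& u&=\sigma y,\\
V'_{ij}&:\ (\sigma',x,u),& v&=\sigma'x,& y&=\sigma'u,
\end{aligned}
\end{equation}
and its exceptional locus $c$ is the $\PP^{1}$ with coordinate
$\sigma=1/\sigma'$. By \eqref{eqn: translation}, a translation maps each
chart $U_{ij}$ to another one and rescales $x,y,u,v$. It thus respects
the ideals $(x,v)$ and lifts to $X_{N}$. The lift is algebraic because
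$X_{N}$ is projective.

Finally, there is no exceptional divisor, so near $c$ the proper
transforms satisfy $\OO(-\Gamma)\cong\OO(-P)$, and the latter is the
tautological bundle $\OO(1)$ of the blowup. Thus $\Gamma\cdot c=-1$.
\end{proof}

Theorems~\ref{thm: construction} and~\ref{thm: main} are now proved.

\section{Banana curves, divisors, and intersection numbers}\label{sec: divisors}

Following \cite[Definitions~2 and~3]{Bryan}, a \emph{banana
configuration} consists of three smooth rational curves with normal
bundle $\OO(-1)^{\oplus2}$ which meet in just two points, at each of them
like the coordinate axes of $\CC^{3}$. A CY3 fibered over $\PP^{1}$ by
Abelian surfaces is a \emph{banana manifold} if the critical locus of the
fibration is a disjoint union of banana configurations, and its
complement is a commutative group scheme whose translation action extends
to the threefold.

\begin{lemma}\label{lem: banana}
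$\Xt$ is a banana manifold with one banana configuration
$\wt{a}\cup\wt{b}\cup\wt{c}$ in each singular fiber.
\end{lemma}

\begin{proof}
In the charts \eqref{eqn: V} we have $t=\sigma yv=\sigma'xu$, so the
critical locus is the union of the coordinate axes. The $y$, $v$, and
$\sigma$ axes of $V_{ij}$ close up in $V'_{i+1,j}$, $V'_{i,j+1}$, and
$V'_{ij}$ respectively, giving rational curves $a_{ij}$, $b_{ij}$, and
$c_{ij}$. In each case the change of chart inverts the coordinate along
the axis and multiplies the other two coordinates by it. So the normal
bundles are $\OO(-1)^{\oplus2}$. The group $H$ preserves the two types of
chart and permutes the indices $(i,j)\in\ZZ_{k}\times\ZZ_{l}$ simply
transitively. The images $\wt{a},\wt{b},\wt{c}$ of these curves therefore
form one banana configuration.

The smooth locus of $X_{N}\to\PP^{1}$ is the fiber product of the smooth
loci of $S\to\PP^{1}$ and $S'\to\PP^{1}$. This is a commutative group
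scheme containing $H$. Near a singular fiber it acts on $\Xcon$ by
\eqref{eqn: translation}, so the action lifts to $X_{N}$ as before. We
then divide by $H$.
\end{proof}

Put $\Delta=S+NS'-\Gamma$, and let $\wt{S},\wt{S}',\wt{\Delta}$ be the
pushforwards of $S,S',\Delta$ under $\pi$.

\begin{lemma}\label{lem: intersections}
On a smooth fiber, $\wt{\Delta},\wt{S}',\wt{S}$ have the intersection
form \eqref{eqn: form}. In the singular fiber indexed by $k$, they meet
the banana curves as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|ccc}
&$\wt{S}'$&$\wt{S}$&$\wt{\Delta}$\\ \hline
$\wt{a}+\wt{c}$&$l$&$0$&$0$\\
$\wt{b}+\wt{c}$&$0$&$k$&$0$\\
$\wt{c}$&$0$&$0$&$N$
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
On a smooth fiber of $X_{N}$, the divisors $S,S',\Gamma$ cut out elliptic
curves $f,f',\gamma$ of square zero, with $f\cdot f'=f'\cdot\gamma=1$ and
$f\cdot\gamma=N$. So $\delta=f+Nf'-\gamma$ is orthogonal to $f$ and $f'$,
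and $\delta^{2}=-2N$. Pushing forward by an isogeny of degree $N$
multiplies the intersection form by $N$, which gives \eqref{eqn: form}.

An exceptional curve $c$ misses $S$ and $S'$, so $\Delta\cdot c=1$ by
Proposition~\ref{prop: local}. Thus the pairing of $(S',S,\Delta)$ with
$(f,f',c)$ is the identity matrix. The same holds for every
$H$-translate of these curves, so the pairing of
$(\wt{S}',\wt{S},\wt{\Delta})$ with $(\pi_{*}f,\pi_{*}f',\wt{c})$ is $N$
times the identity.

The projection $X_{N}\to S'$ has one-dimensional fibers, so it is flat.
Its general fiber has class $f$, and by \eqref{eqn: V} its fiber $u=v=0$
over the $j$th node is the reduced curve $\sum_{i}(a_{ij}+c_{ij})$. Hence
$\pi_{*}f=k(\wt{a}+\wt{c})$. Likewise $\pi_{*}f'=l(\wt{b}+\wt{c})$, and
the table follows.
\end{proof}

\begin{remark}
In \cite[Proposition~12]{BP} the number $\Gamma\cdot c$ is given as $+1$,
and $\Delta$ is accordingly defined with the opposite sign. That value
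belongs to the other small resolution, obtained by blowing up $P'$ in
each chart. This is the blowup of the graph of $-\phi$, because
$w\mapsto w^{-1}$ exchanges $u$ and $v$. In either case $\Delta\cdot c=1$,
so the table above agrees with the one in \cite{BP}.
\end{remark}

\section{Computation of the DT partition function}\label{sec: DT}

We use the following formula of Bryan. On a banana manifold, the series
$\sum\mathsf{DT}_{n,\beta}(-\sfp)^{n}\mathsf{v}^{\beta}$, summed over
fiber classes $\beta$, is the product over the banana configurations
$C_{1}\cup C_{2}\cup C_{3}$ of
\begin{equation}\label{eqn: Bryan}
\prod_{d_{1},d_{2},d_{3}\geq0}\ \prod_{m}
\left(1-\sfp^{m}\mathsf{v}^{d_{1}C_{1}+d_{2}C_{2}+d_{3}C_{3}}\right)
^{-c\left(4d_{1}d_{2}-(d_{3}-d_{1}-d_{2})^{2},\,m\right)},
\end{equation}
where $m\in\ZZ$, and $m>0$ if all $d_{i}$ vanish. This is
\cite[Theorem~4]{Bryan} for the basic banana manifold. The proof there
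treats one fiber at a time, and \cite[Remark~5]{Bryan} records that it
applies to all banana manifolds. It is quoted in this form in
\cite[\S~5.1]{BP}.

\begin{proof}[Proof of Corollary~\ref{cor: DT}]
By Lemma~\ref{lem: banana}, formula \eqref{eqn: Bryan} applies with one
configuration for each $k\in\Theta_{N}$. Setting
$(r,s,n)=(d_{1},d_{2},d_{3}-d_{1}-d_{2})$, we have
\[
d_{1}\wt{a}+d_{2}\wt{b}+d_{3}\wt{c}
=r(\wt{a}+\wt{c})+s(\wt{b}+\wt{c})+n\,\wt{c}.
\]
By Lemma~\ref{lem: intersections}, this class is recorded in $Z_{\Xt}$ by
the monomial $\sfq^{lr}\sfQ^{ks}\sfy^{Nn}$. Substituting into
\eqref{eqn: Bryan} gives the stated product.
\end{proof}

\end{document}
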